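\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\bz{\mathbb Z}
\def\br{\mathbb R}
\def\ri{\mathrm i}

\begin{document}

\title{Unimodality of colored cranks and tails of theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Bringmann, Gomez, Rolen and Tripp: the crank for colored partitions with parameters $a_1>a_2>\cdots>a_r$ is eventually unimodal if and only if $a_1-a_2=1$. The same condition governs Stanton-type positivity for these cranks. Both results follow from a positivity theorem for products of theta tails, in which Euler's product is replaced by finitely many of its factors.
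\end{abstract}
\maketitle

\section{Introduction}

We use the notation
$$(a;q)_\infty:=\prod_{j\ge0}(1-aq^j),\qquad (a,b;q)_\infty:=(a;q)_\infty(b;q)_\infty .$$
The crank of Andrews and Garvan \cite{AG} explains Ramanujan's congruences modulo $5$, $7$ and $11$. Its generating function is $\Theta(z)/(q;q)_\infty$, where (see \cite{Ga})
\begin{align}
\Theta(z)=\Theta(z;q):=\frac{(q;q)_\infty^2}{(zq,q/z;q)_\infty}
&=\sum_{j\in\bz}(-1)^jq^{j(j+1)/2}\frac{1-z}{1-zq^j}\label{lambert}\\
&=\sum_{m\in\bz}z^m\sum_{j\ge1}(-1)^{j-1}q^{j(j-1)/2+|m|j}(1-q^j).\nonumber
\end{align}
Thus, up to a power of $q$ and a sign, each coefficient of $\Theta$ is a difference of two tails of a theta series.

Rolen, Tripp, Wagner and Wilson \cite{RTWW} used products of crank generating functions to explain congruences for $k$-colored partitions. Let $k\ge3$, and write $k=2r-\delta$ with $\delta\in\{0,1\}$. For a set $A=\{a_1>a_2>\cdots>a_r\}$ of positive integers, put
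$$M:=a_1,\qquad \Theta_A(z):=\prod_{a\in A}\Theta(z^a).$$
The \emph{colored crank} with parameters $A$ is given by
\begin{equation}\label{defC}
\mathcal C_k(A):=\frac{(q;q)_\infty^{\delta}}{\prod_{a\in A}(z^aq,z^{-a}q;q)_\infty}=\frac{\Theta_A(z)}{(q;q)_\infty^k}=:\sum_{n\ge0}F_n(z)q^n .
\end{equation}
Write $F_n(z)=\sum_m c(m,n)z^m$. This Laurent polynomial has degree $Mn$ and satisfies $c(-m,n)=c(m,n)$, and $F_n(1)$ is the number of $k$-colored partitions of $n$. It is unimodal precisely when
$$d(m,n):=c(m,n)-c(m+1,n)\ge0\qquad\text{for all }m\ge0 .$$

Stanton conjectured that the rank and crank polynomials, slightly modified, have non-negative quotients by $\Phi_\ell(z):=1+z+\cdots+z^{\ell-1}$ in Ramanujan's progressions. Bringmann, Gomez, Rolen and Tripp \cite{BGRT} related this to unimodality and looked for an extension to colored partitions. Their computations led to two conjectures. The first, from \cite[Section 4]{BGRT}, concerns all parameters.

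\begin{conjecture}\label{conj1}
For $k\ge3$, the polynomials $F_n$ are unimodal for all sufficiently large $n$ if and only if $a_1-a_2=1$.
\end{conjecture}

The second concerns two families which explain most of the known congruences:
$$\mathcal A_k:=\mathcal C_k(\{2,3,\ldots,r+1\}),\qquad \mathcal B_k:=\mathcal C_k(\{2,3,5,6,\ldots,r+2\}).$$

\begin{conjecture}\label{conj2}
For $k\ge7$, the coefficient of $q^n$ in $\mathcal A_k$ is unimodal for $n\ge15$, and that in $\mathcal B_k$ is unimodal for $n\ge24$.
\end{conjecture}

Much is known for a single undilated factor. Unimodality was proved for the crank by Ji and Zang \cite{JZ}, for the rank by Bringmann, Man and Rolen \cite{BMR}, and for the $k$-crank of Fu and Tang by Zang and Zhang \cite{ZZ}. Recently Mao, Shi and Zhu \cite{MSZ} established log-concavity of the rank and crank away from the ends. These results do not apply to \eqref{defC}. For $a\ge2$ the factor $\Theta(z^a)$ contains only every $a$-th power of $z$, so unimodality can arise only from the interaction of different factors. We are not aware of earlier progress on either conjecture.

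\medskip

In this paper we settle Conjecture \ref{conj1}. We first show that all but finitely many factors of $(q;q)_\infty^k$ in \eqref{defC} can be discarded. For a list $B=(b_1,\ldots,b_K)$ of pairwise coprime positive integers, define
\begin{equation}\label{defdB}
\sum_{n\ge0}\sum_{m\in\bz}d_B(m,n)z^mq^n:=\frac{(1-z^{-1})\Theta_A(z)}{(1-q^{b_1})\cdots(1-q^{b_K})}.
\end{equation}
Our main results are the following.

\begin{theorem}\label{mth1}
Let $r\ge2$ and $\gcd(a_1,\ldots,a_r)=1$. There is an integer $K_0=K_0(A)\ge5$ with the following property. For every $B$ as above with $K\ge K_0$, there are constants $c_0,C_0,L_0>0$ such that, for all $m,n\ge0$ and $h:=Mn-m$,
\begin{enumerate}
\item $d_B(m,n)=0$ if $h<0$, and $|d_B(m,n)|\le C_0$ if $0\le h<L_0$;
\item $d_B(m,n)\ge c_0h^{K-4}$ if $h\ge L_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mth2}
Conjecture \ref{conj1} is true. More precisely, if $a_1-a_2=1$, then $F_n$ is unimodal for all sufficiently large $n$. If $a_1-a_2\ge2$, then $F_n$ is not unimodal for any $n\ge a_1$.
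\end{theorem}

\begin{theorem}\label{mth3}
The coefficients of $q^n$ in $\mathcal A_k$ and $\mathcal B_k$ are unimodal
\begin{enumerate}
\item for each $k\ge7$ and all sufficiently large $n$;
\item for each $n\ge7$ and all sufficiently large $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{mth3} falls short of Conjecture \ref{conj2}. It shows that each row and each column of the $(k,n)$-plane contains at most finitely many exceptions to that conjecture. We do not obtain the thresholds $15$ and $24$.
\end{remark}

Our strategy comes from Zhou's work \cite{Zh} on tails of the pentagonal number series. There, only three factors of $(q;q)_\infty$ are kept in the denominator. The coefficients of this finite product are a polynomial plus a periodic sequence, the polynomial determines the sign, and the discarded factors are restored at the end. That few factors may suffice was also observed by Chan, Ho and Mao \cite{CHM} and by Yao \cite{Yao}. We need the underlying classical fact for any number of factors (cf.\ \cite[Part One, Problem 27.1]{PS}).

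\begin{proposition}\label{prom}
If $b_1,\ldots,b_K$ are pairwise coprime, then the coefficient of $q^n$ in $\prod_{j=1}^K(1-q^{b_j})^{-1}$ is the sum of a periodic sequence and a polynomial in $n$ with leading term $n^{K-1}/((K-1)!\,b_1\cdots b_K)$.
\end{proposition}

This follows from partial fractions, since every pole other than $q=1$ is simple. The method suits \eqref{defC} because the discarded factors have non-negative coefficients and do not involve $z$. In contrast with \cite{Zh}, a product of tails cannot be summed against the polynomial in closed form, so we estimate this sum by a contour integral, uniformly in $m$. Section \ref{sec2} deduces Theorems \ref{mth2} and \ref{mth3}, and Section \ref{sec3} proves Theorem \ref{mth1}.

\section{Proof of the conjecture on colored cranks}\label{sec2}

\subsection{Unimodality and the two largest parameters}
We begin by restoring the discarded factors.

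\begin{proposition}\label{bulk}
Suppose that $\gcd(a_1,\ldots,a_r)=1$. There is an integer $L=L(k,A)$ such that $d(m,n)>0$ whenever $0\le m\le Mn-L$.
\end{proposition}

\begin{proof}
Let $B$ consist of the first $K=K_0(A)$ primes, and put
$$\sum_{l\ge0}p^*(l)q^l:=\frac{(1-q^{b_1})\cdots(1-q^{b_K})}{(q;q)_\infty^k}.$$
Then $p^*(l)$ counts the $k$-colored partitions of $l$ with no red part in $B$, where red is one fixed color. By \eqref{defC} and \eqref{defdB},
\begin{equation}\label{conv}
d(m,n)=\sum_{l\ge0}p^*(l)\,d_B(m,n-l).
\end{equation}
A red $1$ and infinitely many other parts are allowed. Hence $p^*(l)$ is non-decreasing and grows faster than any power of $l$. We claim that
\begin{equation}\label{ratio}
p^*(l-1)/p^*(l)\to1\qquad(l\to\infty).
\end{equation}
This is a colored form of a theorem of Bateman and Erd\H os \cite{BE}, and we include a proof. The difference $p^*(l)-p^*(l-1)$ counts the partitions with no red $1$. Fix $j\ge1$. Only $O(l^{2j})$ of these partitions use at most $j$ different colored parts. In each of the others, there are more than $j$ ways to choose a colored part and break one copy of it into red $1$'s. Any resulting partition arises at most $k$ times, because its number of red $1$'s is the size of the broken part. Therefore
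$$p^*(l)-p^*(l-1)\le \frac kj\,p^*(l)+O(l^{2j}),$$
and \eqref{ratio} follows since $j$ is arbitrary.

Now let $m\ge0$, $n_0:=\lceil m/M\rceil$ and $f_j:=d_B(m,n_0+j)$. Since $Mj\le M(n_0+j)-m<M(j+1)$, Theorem \ref{mth1} gives integers $J<J'$, independent of $m$, such that
$$f_j=0\ \ (j<0),\qquad f_j\ge-C_0\ \ (0\le j\le J),\qquad f_j\ge0\ \ (j>J),\qquad f_{J'}\ge2C_0(J+1).$$
By \eqref{conv}, for $l\ge J'$ we have
$$d(m,n_0+l)\ge C_0(J+1)\big(2p^*(l-J')-p^*(l)\big).$$
By \eqref{ratio}, the right side is positive once $l$ exceeds a bound independent of $m$. As $n-n_0>(Mn-m)/M-1$, the proposition follows.
\end{proof}

The remaining coefficients, near the ends of $F_n$, do not depend on $n$. For the ordinary crank this was noted in \cite[Section 2]{BGRT}.

\begin{lemma}\label{edge}
For $0\le h\le n$ we have $c(Mn-h,n)=e(h)$, where
\begin{equation}\label{defE}
\sum_{h\ge0}e(h)y^h:=\frac{1}{(y^M;y^M)_\infty^{1-\delta}\,(y^{2M};y^M)_\infty}\prod_{a\in A\setminus\{M\}}\frac1{(y^{M-a},y^{M+a};y^M)_\infty}.
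\end{equation}
\end{lemma}

\begin{proof}
Substitute $z=1/y$ and $q=xy^M$, so that $z^mq^n=x^ny^{Mn-m}$. Then
\begin{equation}\label{subst}
\mathcal C_k(A)=\prod_{j\ge1}(1-x^jy^{Mj})^\delta\prod_{a\in A}\frac1{(1-x^jy^{Mj-a})(1-x^jy^{Mj+a})}=:\frac{G(x,y)}{1-x}.
\end{equation}
Since $M\ge2$, every factor of $G$ has the form $(1-x^jy^l)^{\pm1}$ with $l\ge j$. So the coefficient of $y^h$ in $G$ is a polynomial in $x$ of degree at most $h$. For $n\ge h$, the coefficient of $x^ny^h$ in \eqref{subst} is therefore the coefficient of $y^h$ in $G(1,y)$, and $G(1,y)$ is the product \eqref{defE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth2}]
The series \eqref{defE} is a product of factors $1/(1-y^l)$, and the least exponent $l$ that occurs is $a_1-a_2$.

Suppose that $a_1-a_2=1$. Then $1/(1-y)$ is one of these factors, so $e(h)$ is non-decreasing. Moreover, Proposition \ref{bulk} applies. Let $n\ge L$. For $0\le m\le Mn-L$ we have $d(m,n)>0$. For $m=Mn-h$ with $1\le h<L$, Lemma \ref{edge} gives $d(m,n)=e(h)-e(h-1)\ge0$. Finally, $d(Mn,n)=1$, and $d(m,n)=0$ for larger $m$. Hence $F_n$ is unimodal.

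Suppose that $a_1-a_2\ge2$. Then $e(0)=1$, $e(1)=0$ and $e(a_1-a_2)\ge1$. By Lemma \ref{edge}, for $n\ge a_1$ the polynomial $F_n$ has a zero coefficient between two positive ones, so it is not unimodal.
\end{proof}

\subsection{Positivity and Stanton-type quotients}
For a prime $\ell$, the colored crank is equidistributed modulo $\ell$ on the partitions of $n$ exactly when $\Phi_\ell$ divides $F_n$. It is asked in \cite{RTWW} whether the parameters can be chosen so that a version of Stanton's conjecture holds. For large $n$, the following corollary determines which choices work.

\begin{corollary}\label{stanton}
Let $\ell\ge2$ and $n\ge1$, and suppose that $\Phi_\ell$ divides $F_n$.
\begin{enumerate}
\item If $a_1-a_2=1$ and $n\ge L(k,A)$, then $F_n/\Phi_\ell$ has non-negative coefficients.
\item If $a_1-a_2\ge2$, then $F_n/\Phi_\ell$ has a coefficient equal to $-1$.
\end{enumerate}
\end{corollary}

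\begin{proof}
We argue as in \cite[Section 3]{BGRT}. The Laurent polynomial
$$\frac{z^{\ell-1}F_n(z)}{\Phi_\ell(z)}=\frac{(1-z^{-1})F_n(z)}{1-z^{-\ell}}$$
is symmetric about the exponent $(\ell-1)/2>0$, and its coefficient of $z^m$ is $\sum_{j\ge0}d(m+j\ell,n)$. In case (1), this sum is non-negative for all $m\ge0$, and symmetry covers the negative $m$. In case (2), the sum for $m=Mn-1$ equals $e(1)-e(0)=-1$.
\end{proof}

In \cite{BGRT}, Stanton-type positivity for $\mathcal A_k$ and $\mathcal B_k$ is proved on the assumption of Conjecture \ref{conj2}. For each $k\ge7$, Corollary \ref{stanton} removes that assumption for all but finitely many $n$.

\subsection{Unimodality and the families $\mathcal A_k$ and $\mathcal B_k$}
For an even function $f(\theta)=\sum_m f_me^{\ri m\theta}$ and $\mu:=m+\frac12$, we have
\begin{equation}\label{sine}
f_m-f_{m+1}=\frac1\pi\int_{-\pi}^{\pi}\sin(\theta/2)\sin(\mu\theta)f(\theta)\,d\theta .
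\end{equation}

\begin{proof}[Proof of Theorem \ref{mth3}]
Part (1) is a case of Theorem \ref{mth2}. For part (2), fix $n\ge7$ and let $k\to\infty$, so that $M\to\infty$. Implied constants in this proof may depend on $n$.

First let $0\le h\le M/2$, with $M\ge10$. The only factors of \eqref{subst} that affect the coefficient of $y^h$ are $(1-xy^l)^{-1}$ with $0\le l\le M/2$, and all of these occur. Thus $c(Mn-h,n)$ is the number of partitions of $h$ into at most $n$ parts, which is non-decreasing in $h$. It remains to treat $0\le m<M(n-\frac12)$.

Put $W(z):=\sum_{a\in A}(z^a+z^{-a})-\delta$. It differs from $\sum_{|j|\le M}z^j$ in a bounded number of terms, so for $|\theta|\le\pi$ and fixed $\xi\in\br$,
$$|W(e^{\ri\theta})|\ll\min(M,1/|\theta|),\qquad W(e^{\ri\xi/M})/M\to2\sin\xi/\xi .$$
We have $\log\mathcal C_k(A)=\sum_{j,l\ge1}W(z^l)q^{jl}/l$. Hence $F_n-W(z)^n/n!$ is a linear combination, with coefficients depending only on $n$, of products
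$$W(z)^s\,W(z^{l_1})\cdots W(z^{l_t}),\qquad l_1,\ldots,l_t\ge2,\quad s+2t\le n,\quad s+t\le n-1 .$$
In \eqref{sine}, such a product contributes
$$\ll\mu M^t\int_0^\pi\theta^2\min(M,1/\theta)^s\,d\theta\ll\begin{cases}\mu M^{n-4}&\text{if }s\ge4,\\ \mu M^{n/2}\log M&\text{if }s\le3.\end{cases}$$
Both bounds are $o(\mu M^{n-3})$, because $n\ge7$.

Suppose that $d(m,n)<0$ along a sequence with $M\to\infty$. We may assume that $\mu/M\to\eta\in[0,n-\frac12]$. Substituting $\theta=\xi/M$ and using dominated convergence, we get
$$\frac{d(m,n)}{\mu M^{n-3}}\to\frac{2^n}{2\pi\,n!}\int_\br\xi\,\frac{\sin\eta\xi}{\eta}\Big(\frac{\sin\xi}{\xi}\Big)^nd\xi=-\frac{2^n}{n!}\,\frac{U_n'(\eta)}{\eta}.$$
Here $U_j$ is the $j$-fold convolution of the uniform density on $[-1,1]$, and quotients by $\eta$ are read as limits when $\eta=0$. The function $U_2$ is even and strictly decreasing on its half-support $[0,2]$, and
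$$2U_{j+1}'(\eta)=U_j(\eta+1)-U_j(\eta-1).$$
By induction, $U_j'<0$ on $(0,j)$ for all $j\ge2$. Also $U_n''(0)=U_{n-1}'(1)<0$. So the limit above is positive, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{mth1}}\label{sec3}

We first prove an estimate for the numerator of \eqref{defdB} that is uniform in $m$, and then combine it with Proposition \ref{prom}.

\subsection{The fundamental estimate}
In this section $r\ge2$ and $\gcd(a_1,\ldots,a_r)=1$. Implied constants depend only on $A$, unless a subscript indicates otherwise. We write $q=e^{-\tau}$, where
$$\tau=\beta+\ri\phi,\qquad0<\beta\le1,\qquad|\phi|\le\pi,$$
and we set
$$T:=\frac{|\tau|}{\beta}\ge1,\qquad\kappa:=\operatorname{Re}\frac1\tau=\frac1{\beta T^2}.$$
For $m\ge0$, let $D_m(q)$ be the coefficient of $z^m$ in $(1-z^{-1})\Theta_A(z)$, and define
\begin{equation}\label{defN}
\mu:=m+\tfrac12,\qquad\lambda:=\mu\beta,\qquad N_m(\tau):=\frac{e^{\mu\tau/M}D_m(e^{-\tau})}{\beta^2\min(1,\lambda)}.
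\end{equation}

\begin{theorem}\label{main}
The following hold for all $m\ge0$.
\begin{enumerate}
\item We have $|N_m(\tau)|\ll T^{4r+6}$.
\item There is an $\varepsilon=\varepsilon(A)\in(0,1)$ such that $|N_m(\tau)|\ge\varepsilon$ and $|\arg N_m(\tau)|\le\pi/8$ whenever $\beta\le\varepsilon$ and $|\phi|\le\varepsilon\beta$.
\end{enumerate}
\end{theorem}

We start with a single factor. Let $\|\theta\|$ denote the distance from $\theta$ to $2\pi\bz$, and put $S(u):=\pi u/\sin\pi u$.

\begin{lemma}\label{lemtheta}
Let $w=\sigma+\ri\theta$ with $0\le\sigma\le4\beta/3$ and $|\sigma-\beta|\ge\beta/(2M)$. Then
\begin{equation}\label{thetabound}
|\Theta(e^w)|\ll T^4e^{-\kappa\|\theta\|}.
\end{equation}
Moreover, if $\beta\to0$, $\tau/\beta\to1$ and $w/\tau\to u_0$, then $\Theta(e^w)\to S(u_0)$.
\end{lemma}

\begin{proof}
For \eqref{thetabound} we may assume that $|\theta|\le\pi$. The hypotheses give $|\sigma-j\beta|\gg\beta$ for every integer $j\ne0$.

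Suppose first that $\kappa<1$, so that $\beta^{-1}<T^2$. For $j\ne0$ we have $|1-e^wq^j|\gg\beta$, and $\sum_j|q|^{j(j+1)/2}\ll\beta^{-1}$. Hence \eqref{lambert} gives $|\Theta(e^w)|\ll\beta^{-2}<T^4$. This is enough, since $e^{-\kappa|\theta|}\ge e^{-\pi}$.

Now let $\kappa\ge1$, and put $u:=w/\tau$. Jacobi's imaginary transformation \cite[\S21.51]{WW} can be written as
\begin{equation}\label{jacobi}
\Theta(e^w;e^{-\tau})=\frac{2\sinh(w/2)}{w}\,S(u)\,e^{-w^2/(2\tau)}\,\Theta\big(e^{2\pi\ri u};e^{-4\pi^2/\tau}\big).
\end{equation}
Since $|\sigma\phi|\le|\tau|^2$, we have
$$|\operatorname{Im}u-\kappa\theta|\le1,\qquad\operatorname{Re}\frac{-w^2}{2\tau}\le\frac{\kappa\theta^2}2+\pi\le\frac{\pi\kappa|\theta|}2+\pi .$$
The first inequality gives $|e^{\pm2\pi\ri u}e^{-4\pi^2/\tau}|\le e^{2\pi-2\pi^2\kappa}<e^{-13}$. So, by its product expansion, the last factor of \eqref{jacobi} is $1+O(e^{-2\pi^2\kappa})$. Next, $|u-j|\ge|\sigma-j\beta|/|\tau|\gg1/T$ for integers $j\ne0$, and $|u|\le2+T\kappa|\theta|$. Therefore
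$$|S(u)|\ll T(1+|u|)e^{-\pi|\operatorname{Im}u|}\ll T^2(1+\kappa|\theta|)e^{-\pi\kappa|\theta|}.$$
Inserting these bounds into \eqref{jacobi} yields
$$|\Theta(e^w)|\ll T^2(1+\kappa|\theta|)e^{-\pi\kappa|\theta|/2}\ll T^2e^{-\kappa|\theta|}.$$
The last assertion also follows from \eqref{jacobi}, because in that limit $\kappa\to\infty$, $w\to0$ and $w^2/\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $1$ is an integral combination of the elements of $A$, there is a constant $\gamma>0$ such that
\begin{equation}\label{bezout}
\sum_{a\in A}\|a\theta\|\ge\gamma\|\theta\|\qquad(\theta\in\br).
\end{equation}
Put $\sigma_1:=2\beta/(2M-1)$. If $\operatorname{Re}w\in\{0,\sigma_1\}$, then Lemma \ref{lemtheta} applies to $aw$ for every $a\in A$. Hence, for $\sigma\in\{0,\sigma_1\}$ and $|\theta|\le\pi$,
\begin{equation}\label{prodbound}
|\Theta_A(e^{\sigma+\ri\theta})|\ll T^{4r}e^{-\gamma\kappa|\theta|}.
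\end{equation}

We use two expressions for $D_m$. The first is a case of \eqref{sine}:
\begin{equation}\label{rep1}
D_m(q)=\frac1\pi\int_{-\pi}^\pi\sin(\theta/2)\sin(\mu\theta)\Theta_A(e^{\ri\theta})\,d\theta .
\end{equation}
For the second, note that $D_m(q)$ is the mean value of the $2\pi\ri$-periodic function $2\sinh(w/2)e^{-\mu w}\Theta_A(e^w)$ on the line $\operatorname{Re}w=0$. Move this line to $\operatorname{Re}w=\sigma_1$. The only poles crossed are the $M$ solutions $w_j=\beta/M+\ri\theta_j$ of $Mw\equiv\tau\pmod{2\pi\ri}$, where we take $|\theta_j|\le\pi$ and $w_0=\tau/M$. The function $(1-zq)\Theta(z)$ equals $1-q$ at $z=1/q$, so $\Theta(e^{Mw})$ has residue $-(1-q)/M$ at each $w_j$. Thus
\begin{equation}\label{rep2}
D_m(q)=\sum_{j=0}^{M-1}R_j+I,
\end{equation}
where
\begin{align*}
R_j&:=\frac{1-q}M\,2\sinh(w_j/2)e^{-\mu w_j}\prod_{a\in A\setminus\{M\}}\Theta(e^{aw_j}),\\
I&:=\frac1{2\pi\ri}\int_{\sigma_1-\pi\ri}^{\sigma_1+\pi\ri}2\sinh(w/2)e^{-\mu w}\Theta_A(e^w)\,dw .
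\end{align*}

We first prove (1). Recall that $1/\kappa=\beta T^2$ and $|e^{\mu\tau/M}|=e^{\lambda/M}$. By \eqref{prodbound} and \eqref{rep1},
$$|D_m(q)|\ll\mu T^{4r}\kappa^{-3}=\beta^2\lambda T^{4r+6},$$
which gives (1) for $\lambda\le1$.

For $\lambda>1$ we use \eqref{rep2}. Lemma \ref{lemtheta} applies to $aw_j$ for $a<M$, and $\kappa\|M\theta_j\|=\kappa|\phi|\le1$. Together with \eqref{bezout} and $|1-q|\le\beta T$, this gives
\begin{equation}\label{resbound}
e^{\lambda/M}|R_j|\ll\beta T^{4r+1}(\beta+|\theta_j|)e^{-\gamma\kappa|\theta_j|}\ll\beta^2T^{4r+3}.
\end{equation}
Also, by \eqref{prodbound},
\begin{equation}\label{intbound}
e^{\lambda/M}|I|\ll e^{-\lambda/(M(2M-1))}T^{4r}\Big(\frac\beta\kappa+\frac1{\kappa^2}\Big)\ll e^{-\lambda/(M(2M-1))}\beta^2T^{4r+4}.
\end{equation}
This proves (1).

\medskip

If (2) failed for every $\varepsilon$, there would be a sequence of pairs $(m,\tau)$, with $\beta\to0$ and $\tau/\beta\to1$, no subsequence of which makes $N_m(\tau)$ tend to a positive real number. Passing to a subsequence, we may assume that $\lambda\to\lambda_0\in[0,\infty]$. Note that $T\to1$ and $\kappa\beta\to1$. We show that $N_m(\tau)$ does have a positive limit.

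Suppose that $\lambda_0<\infty$, and put $\theta=\beta\xi$ in \eqref{rep1}. By Lemma \ref{lemtheta} and dominated convergence, justified by \eqref{prodbound},
\begin{equation}\label{limit}
N_m(\tau)\to e^{\lambda_0/M}\max(1,\lambda_0)\cdot\frac1{2\pi}\int_\br\xi\,\frac{\sin\lambda_0\xi}{\lambda_0}\prod_{a\in A}\frac{\pi a\xi}{\sinh\pi a\xi}\,d\xi .
\end{equation}
If $\lambda_0=0$, the quotient $\sin(\lambda_0\xi)/\lambda_0$ is read as $\xi$, and the integrand is positive.

Let $\lambda_0>0$. The function $\pi a\xi/\sinh\pi a\xi$ is the Fourier transform of the logistic density $(4a)^{-1}\operatorname{sech}^2(y/2a)$. So the normalized integral in \eqref{limit} equals $-\rho'(\lambda_0)/\lambda_0$, where $\rho$ is the convolution of these $r$ densities. Each of them is even and has negative derivative on $(0,\infty)$. This property is preserved by convolution, since
$$(f*g)'(y)=\int_0^\infty f'(t)\big(g(y-t)-g(y+t)\big)\,dt<0\qquad(y>0).$$
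Hence the limit \eqref{limit} is positive.

Finally, suppose that $\lambda_0=\infty$. By \eqref{intbound}, the contribution of $I$ to $N_m(\tau)$ tends to $0$. For $j\ne0$ we have $|\theta_j|\ge\pi/M$, so the contribution of $R_j$ also tends to $0$, by the first bound in \eqref{resbound}. Applying Lemma \ref{lemtheta} to $R_0$, we obtain
$$N_m(\tau)\to\frac1{M^2}\prod_{a\in A\setminus\{M\}}S(a/M)>0 .$$
This proves (2).
\end{proof}

\subsection{The application of the fundamental estimate}

\begin{proof}[Proof of Theorem \ref{mth1}]
Put $\nu:=4r+6$ and $b:=b_1\cdots b_K$, and assume that $K\ge\nu+3$. Let
$$X:=n-\frac\mu M=\frac{h-1/2}M .$$
Cauchy's formula and \eqref{defN} give, for any $0<\beta\le1$,
\begin{equation}\label{cauchy}
d_B(m,n)=\frac{\beta^2\min(1,\lambda)}{2\pi}\int_{-\pi}^\pi\frac{e^{X\tau}N_m(\tau)}{(1-q^{b_1})\cdots(1-q^{b_K})}\,d\phi .
\end{equation}
Taking $\beta=1$ and using Theorem \ref{main}(1), we get $|d_B(m,n)|\ll_Be^X$. Also, the coefficient of $q^n$ in $\Theta_A$ has degree at most $Mn$ in $z$. Thus part (1) holds for any choice of $L_0$, with a suitable $C_0$.

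For part (2), apply Proposition \ref{prom}. The polynomial part of the coefficients has generating function $b^{-1}\tau^{-K}+O_B(|\tau|^{1-K})$. The periodic part is bounded, so its generating function is $O_B(\beta^{-1})$. Hence
\begin{equation}\label{split}
\frac1{(1-q^{b_1})\cdots(1-q^{b_K})}=\frac1{b\tau^K}+O_B\big(|\tau|^{1-K}+\beta^{-1}\big).
\end{equation}
Suppose that $X\ge K/\varepsilon$, where $\varepsilon$ is as in Theorem \ref{main}. Choose $\beta=K/X$, and write $\tau=\beta(1+\ri t)$, so that $T=(1+t^2)^{1/2}$ and $e^{X\tau}=e^Ke^{\ri Kt}$. Since $K\ge\nu+3$,
$$\int_{|t|\le\pi/\beta}T^\nu\big(|\tau|^{1-K}+\beta^{-1}\big)\,dt\ll_B\beta^{1-K}+\beta^{-\nu-2}\ll\beta^{1-K}.$$
Inserting \eqref{split} into \eqref{cauchy} and using Theorem \ref{main}(1), we therefore obtain
\begin{equation}\label{mainterm}
d_B(m,n)=\frac{e^K\beta^{3-K}\min(1,\lambda)}{2\pi b}\big(\operatorname{Re}P+O_B(\beta)\big),
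\end{equation}
where
$$P:=\int_{|t|\le\pi/\beta}\frac{e^{\ri Kt}}{(1+\ri t)^K}N_m(\tau)\,dt .$$

It remains to bound $\operatorname{Re}P$ from below. Assume that $K^{-2/5}\le\varepsilon$. For $|t|\le K^{-2/5}$, the argument of $e^{\ri Kt}(1+\ri t)^{-K}$ is $K(t-\arctan t)$, whose absolute value is at most $K|t|^3/3\le1/3$. By Theorem \ref{main}(2), the argument of the whole integrand is then less than $\pi/3$ in absolute value. So this range contributes to $\operatorname{Re}P$ at least
$$\frac\varepsilon2\int_{|t|\le K^{-1/2}}(1+t^2)^{-K/2}\,dt\ge\varepsilon e^{-1/2}K^{-1/2}.$$
By Theorem \ref{main}(1), the remaining range contributes
$$\ll\int_{|t|>K^{-2/5}}(1+t^2)^{(\nu-K)/2}\,dt\le\pi\big(1+K^{-4/5}\big)^{(\nu+2-K)/2}.$$
The implied constant depends only on $A$, and the right side is $o(K^{-1/2})$ as $K\to\infty$. Hence there is a $K_0(A)\ge\max(\nu+3,\varepsilon^{-5/2})$ such that
$$\operatorname{Re}P\ge\tfrac12\varepsilon K^{-1/2}\qquad\text{for all }K\ge K_0(A),\ m\ge0,\ X\ge K/\varepsilon .$$

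Fix such a $K$ and fix $B$. When $X$ is sufficiently large, the term $O_B(\beta)$ in \eqref{mainterm} is less than half of this lower bound. Since $\mu\ge\frac12$, we have $\min(1,\lambda)\ge\beta/2$. It follows that
$$d_B(m,n)\gg_B\beta^{4-K}\gg_Bh^{K-4}$$
for all $m\ge0$ and all sufficiently large $h$. This is part (2).
\end{proof}

\section{Final remarks}

The logistic density in the proof of Theorem \ref{main} is the limiting shape of the ordinary crank, conjectured by Dyson and established by Bringmann and Dousse \cite{BD}. Liu and Zhou \cite{LZ} used uniform asymptotics to prove eventual unimodality of Garvan's $k$-ranks. The condition $a_1-a_2=1$ is analogous to the condition on the outermost coefficients in the theorem of Odlyzko and Richmond \cite{OR} on high powers of a polynomial.

Proposition \ref{bulk} and Lemma \ref{edge} also describe the case $a_1-a_2\ge2$. If the parameters have no common factor, then for large $n$ every failure of unimodality lies within a bounded distance of the two ends of $F_n$, and the failures can be read off from the single product \eqref{defE}.

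\medskip

Two problems remain. First, Conjecture \ref{conj2} is still open. A proof would need estimates that are uniform as $k$ and $n$ grow together, along with explicit constants and a finite computation. Second, we have not computed $K_0(A)$. Three factors suffice for the pentagonal tails in \cite{Zh}, and it would be interesting to know the least number of factors for which Theorem \ref{mth1} holds.

\begin{thebibliography}{99}

\bibitem{AG} G. E. Andrews and F. G. Garvan, Dyson's crank of a partition, \emph{Bull. Amer. Math. Soc.} 18 (1988), 167--171.

\bibitem{BE} P. T. Bateman and P. Erd\H os, Monotonicity of partition functions, \emph{Mathematika} 3 (1956), 1--14.

\bibitem{BD} K. Bringmann and J. Dousse, On Dyson's crank conjecture and the uniform asymptotic behavior of certain inverse theta functions, \emph{Trans. Amer. Math. Soc.} 368 (2016), 3141--3155.

\bibitem{BGRT} K. Bringmann, K. Gomez, L. Rolen and Z. Tripp, Infinite families of crank functions, Stanton-type conjectures, and unimodality, \emph{Res. Math. Sci.} 9 (2022); arXiv:2108.12979.

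\bibitem{BMR} K. Bringmann, S. H. Man and L. Rolen, Unimodality of ranks and a proof of Stanton's conjecture, arXiv:2209.12239.

\bibitem{CHM} S. H. Chan, T. P. N. Ho and R. Mao, Truncated series from the quintuple product identity, \emph{J. Number Theory} 169 (2016), 420--438.

\bibitem{Ga} F. G. Garvan, New combinatorial interpretations of Ramanujan's partition congruences mod 5, 7 and 11, \emph{Trans. Amer. Math. Soc.} 305 (1988), 47--77.

\bibitem{JZ} K. Q. Ji and W. J. T. Zang, Unimodality of the Andrews--Garvan--Dyson cranks of partitions, \emph{Adv. Math.} 393 (2021), 108053.

\bibitem{LZ} Z.-G. Liu and N. H. Zhou, Uniform asymptotic formulas for the Fourier coefficients of the inverse of theta functions, \emph{Ramanujan J.} 57 (2022).

\bibitem{MSZ} J. Mao, W. Shi and B.-X. Zhu, Proof of two conjectures on the log-concavity of partition ranks and cranks, arXiv:2611.06757.

\bibitem{OR} A. M. Odlyzko and L. B. Richmond, On the unimodality of high convolutions of discrete distributions, \emph{Ann. Probab.} 13 (1985), 299--306.

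\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Problems and Theorems in Analysis I}, Springer, Berlin, 1998.

\bibitem{RTWW} L. Rolen, Z. Tripp, I. Wagner and S. Wilson, Cranks for Ramanujan-type congruences of $k$-colored partitions, arXiv:2006.16195.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Yao} O. X. M. Yao, Proof of a conjecture of Ballantine and Merca on truncated sums of 6-regular partitions, \emph{J. Combin. Theory Ser. A} 206 (2024).

\bibitem{ZZ} W. J. T. Zang and H. W. J. Zhang, The unimodality of the crank on overpartitions, arXiv:1811.10013.

\bibitem{Zh} N. H. Zhou, Positivity and tails of pentagonal number series, arXiv preprint, March 2024.

\end{thebibliography}

\end{document}
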